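\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Fractional indices and the existence of spin$^h$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
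We determine which orientable manifolds of dimension at most eight admit a spin$^h$ structure. In dimension at most seven all of them do, which settles the non-compact case left open by Albanese and Milivojevi\'c. In dimension eight we give a necessary and sufficient cohomological condition, both for closed and for open manifolds. The condition says that certain fractional indices are integers. As consequences, there is a simply connected open $8$-manifold that is not spin$^h$, and five is the least $k$ such that every orientable $8$-manifold is spin$^k$.
\end{abstract}

\maketitle

\section*{Introduction}

Whether an oriented manifold is spin is decided by the class $w_2$, and whether it is spin$^c$ by the class $W_3$. The next structure in this sequence is obtained by coupling the spinors to $Sp(1)$ instead of $U(1)$. It is called a spin$^h$ structure, see \cite{baer,lawson,nagase}. An oriented manifold $M$ admits one exactly when it carries an oriented $3$-plane bundle $E$ with $w_2(E)=w_2(M)$. With rank $k$ in place of rank $3$ one obtains the notion of a spin$^k$ manifold \cite[Proposition 3.2]{am}. The existence of a spin$^h$ structure is a lifting problem with fibre $\HH P^\infty$, and no single characteristic class decides it.

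The existence problem was taken up by Albanese and Milivojevi\'c \cite{am}, following questions of X.~Chen and Witten. They identified the primary obstruction as $W_5$, proved that compact orientable manifolds of dimension at most seven are spin$^h$, and constructed closed manifolds in every dimension $\geq 8$ that are not. Two gaps remained in low dimensions. Non-compact manifolds of dimension six and seven were shown to be spin$^h$ only under an additional hypothesis \cite[Theorem 1.4]{am}. In dimension eight, where the answer first depends on the manifold, necessary conditions were obtained but no criterion.

The purpose of this paper is to solve the problem in all dimensions up to eight. The main result is Theorem \ref{main}. Let $\PP$ denote the Pontryagin square and $\sigma$ the signature. A closed oriented $8$-manifold is spin$^h$ if and only if the Wu class $v_4$ has an integral lift $c$ such that
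\[
\PP(z)\big(\PP(z)+c\big)\equiv 0 \pmod 4
\qquad\text{and}\qquad
(c-p_1)^2\equiv p_2-6\sigma \pmod{32},
\]
where $z$ runs through the classes in $H^2(M;\Z/2)$ whose square has an integral lift. For an open $8$-manifold the second congruence is dropped and the first is read in compactly supported cohomology. No assumption is made on the fundamental group, on torsion or on the ends.

It follows that every orientable manifold of dimension at most seven is spin$^h$ (Corollary \ref{seven}), and that every orientable $8$-manifold is spin$^5$ (Corollary \ref{five}). The proofs do not use Cohen's immersion theorem, on which the earlier result in dimensions six and seven rests. For a closed $8$-manifold $M$, the complement of a point is spin$^h$ if and only if $M\#(S^4\times S^4)$ is, and this holds if and only if each real vector bundle on $M$ with torsion $p_1$ has even $p_2$ (Proposition \ref{punctured}). Although $W_5$ always vanishes in dimension eight, each of the two congruences is a non-trivial obstruction (Theorem \ref{planes}).

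The method is to treat $E$ as a projective quaternionic line bundle. If it existed, it would turn the projective Dirac operator of Mathai--Melrose--Singer \cite{mms}, whose index is in general a fraction, into an ordinary operator. The index formula can be written down from a candidate for $p_1(E)$ alone, and it assigns a rational number to each real vector bundle on $M$. That these numbers are integers when $E$ exists goes back to Mayer \cite{mayer}, see also \cite{baer}. We prove the converse. Anderson's universal coefficient theorem turns an integer valued index into a twisted quaternionic $K$-theory class, and up to dimension eight such a class can be compressed to a bundle of rank one.

Several ideas used here have appeared elsewhere. Playing an integrality theorem against rational surgery is how the closed examples of \cite{am} were found. \v{C}adek, Crabb and Van\v{z}ura \cite{ccv} used index theory to obtain necessary and sufficient conditions for reductions of structure groups over closed spin$^c$ $8$-manifolds; those manifolds are automatically spin$^h$. Hu \cite{hu} used spin$^h$ manifolds to detect real vector bundles, whereas we use real vector bundles to detect spin$^h$ structures. Our criterion does not extend as it stands beyond dimension eight, where further unstable obstructions to the compression appear.

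The paper is organized as follows. Section \ref{secproj} introduces projective quaternionic bundles and compares them with $K$-theory classes on a Thom space. Section \ref{secindex} contains the duality theorem and the computation of the denominators of the fractional index. The main result is proved in Section \ref{secmain}. Section \ref{secexamples} is devoted to punctured manifolds and examples.

\section{Projective quaternionic bundles}
\label{secproj}

\begin{convention}
Manifolds are smooth, second countable, connected, oriented and without boundary. (A manifold with boundary is spin$^k$ if and only if its interior is.) \emph{Open} means non-compact. Characteristic classes without an argument are those of $M$. We write $\rho_m$ for reduction modulo $m$, $\beta$ for the integral Bockstein of $\Z/2$, and $i:\Z/2\to\Z/4$ for the inclusion. A compactly supported class of top degree is identified with its value on the fundamental class.
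\end{convention}

\subsection{The groups $PSp(r)$}

Put $PSp(r):=Sp(r)/\{\pm1\}$.

\begin{deef}
A \emph{projective bundle of rank $r$} on $M$ is a principal $PSp(r)$-bundle $H$. It is \emph{adapted} if the obstruction in $H^2(M;\Z/2)$ to lifting it to $Sp(r)$ equals $w_2(M)$. Its Chern character $\ch(H)\in H^{4*}(M;\Q)$ is the pullback of the Chern character of the representation $\C^{2r}$, viewed in $H^*(BPSp(r);\Q)=H^*(BSp(r);\Q)$.
\end{deef}

We have $Sp(1)=Spin(3)$ and $Sp(2)=Spin(5)$. Hence $M$ is spin$^h$ if and only if it has an adapted bundle of rank one, and spin$^5$ if and only if it has one of rank two. If $H$ has rank one and $E$ is the associated $3$-plane bundle, then $p:=p_1(E)$ is rationally equal to $-4c_2$, so
\begin{equation}
\label{chrankone}
\ch(H)=2+\frac{p}{4}+\frac{p^2}{192}+\cdots.
\end{equation}

\subsection{Thom classes}

Let $n=\dim M$. Fix a proper embedding $M\subseteq \R^{n+8k}$ with $k\geq1$. Let $\nu$ be the normal bundle, $M^\nu$ its Thom space and $u_\nu$ its cohomological Thom class. For $\xi\in\widetilde{KSp}{}^0(M^\nu)$, with underlying complex class $\xi_\C$, define $\ch^\nu(\xi)\in H^{4*}(M;\Q)$ by
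\[
\ch(\xi_\C)=u_\nu\cdot\hat A(M)\cdot\ch^\nu(\xi).
\]
The \emph{rank} of $\xi$ is half the degree zero part of $\ch^\nu(\xi)$. It is the integer obtained by restricting $\xi$ to a fibre $S^{8k}$.

Consider the group
\[
G_r:=\big(Spin(8k)\times Sp(r)\big)/\{\pm(1,1)\}.
\]
It is a double cover of $SO(8k)\times PSp(r)$. As $w_2(\nu)=w_2(M)$, a pair $(\nu,H)$ lifts to $G_r$ exactly when $H$ is adapted. The map $BG_r\to BSO(8k)$ is a fibration with fibre $BSp(r)$.

If $S^\pm$ are the real half-spin representations of $Spin(8k)$, then $S^\pm\otimes_\R\HH^r$ are quaternionic representations of $G_r$. Together with Clifford multiplication they define a $KSp$-class $U_r$ on the Thom space over $BG_r$, by the construction of \cite{abs}. An adapted bundle $H$ and a choice of lift to $G_r$ therefore give a class $U(H)\in\widetilde{KSp}{}^0(M^\nu)$. The usual formula for the Chern character of the spinor Thom class contains the factor $\hat A(\nu)^{-1}=\hat A(M)$. With the appropriate labelling of $S^\pm$ it reads
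\begin{equation}
\label{chthom}
\ch^\nu(U(H))=\ch(H).
\end{equation}

\begin{lem}
\label{compress}
Let $\xi\in\widetilde{KSp}{}^0(M^\nu)$ have rank $r\geq1$. In each of the following cases, $\xi=U(H)$ for an adapted bundle $H$ of rank $r$.
\begin{enumerate}
\item $n\leq 4r+3$, or $M$ is open and $n=4r+4$.
\item $M$ is closed, $n=8$, $r=1$, and $\ch^\nu(\xi)=2+p/4+p^2/192$ for some $p\in H^4(M;\Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_r\to BSO(8k)$ be the bundle whose fibre over an oriented vector space $W$ is the rank $r$ component of $\mathrm{Map}_*(S^W,\Z\times BSp)$. A lift of the classifying map of $\nu$ to $Z_r$ is the same thing as a based map $M^\nu\to\Z\times BSp$ of rank $r$. So $\xi$ gives a map $g:M\to Z_r$, and in the same way $U_r$ gives a map $f:BG_r\to Z_r$ over $BSO(8k)$. We have to lift $g$ through $f$.

On a fibre, $f$ is adjoint to the product of the Bott generator of $\widetilde{KO}(S^{8k})$ with the universal bundle on $BSp(r)$. By Bott periodicity the fibre of $Z_r$ is equivalent to $BSp$, in such a way that $f$ restricts to the inclusion $BSp(r)\to BSp$. Thus $Z_r$ is simply connected and the homotopy fibre of $f$ is $Sp/Sp(r)$. This space is $(4r+2)$-connected and has $\pi_{4r+3}=\Z$. The obstructions to lifting $g$ lie in the groups $H^{j+1}(M;\pi_j(Sp/Sp(r)))$, and in case (1) all these groups vanish.

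In case (2) the only obstruction is $g^*\kappa$, where $\kappa\in H^8(Z_1;\Z)$ is the transgression of the fundamental class of $Sp/Sp(1)$. By the Serre spectral sequence, $\kappa$ spans the kernel of
\[
f^*:H^8(Z_1;\Q)\to H^8(BG_1;\Q).
\]
Let $2+\chi_4+\chi_8+\cdots\in H^*(Z_1;\Q)$ be the universal class whose pullback along $g$ is $\ch^\nu(\xi)$, and put $\delta:=\chi_8-\chi_4^2/12$. By \eqref{chrankone} and \eqref{chthom} we have $f^*\delta=0$. The restriction of $\delta$ to the fibre $BSp$ is $-c_4/6\neq0$. Hence $\delta$ is a non-zero rational multiple of $\kappa$. The hypothesis says that $g^*\delta=0$. Since $H^8(M;\Z)$ is torsion free, $g^*\kappa=0$.
\end{proof}

\section{Fractional indices and duality}
\label{secindex}

\subsection{The index pairing}

Let $\xi\in\widetilde{KSp}{}^0(M^\nu)$ and let $V\in KO^n_c(M)$ be a compactly supported class. Their product has compact support in a tubular neighbourhood of $M$. Extending it by zero gives an integer
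\[
\langle\xi,V\rangle\in KSp^n_c(\R^{n+8k})=\Z.
\]
We let $b\in KO^n_c(M)$ be the \emph{class of a point}, that is, the image of $1\in KO^0(pt)=KO^n_c(\R^n)$ under an oriented chart. By construction $\langle\xi,b\rangle=\rk\xi$.

\begin{prop}
\label{duality}
Every homomorphism $KO^n_c(M)\to\Z$ is of the form $\langle\xi,-\rangle$ for some $\xi\in\widetilde{KSp}{}^0(M^\nu)$.
\end{prop}

\begin{proof}
Anderson's universal coefficient theorem \cite{anderson,yosimura}, see also \cite{hs}, states that for every pointed CW complex $Y$ the Kronecker pairing fits into an exact sequence
\[
0\to\Ext\big(\widetilde{KO}_{j-1}(Y),\Z\big)\to\widetilde{KSp}{}^{j}(Y)\to\Hom\big(\widetilde{KO}_j(Y),\Z\big)\to0.
\]
We apply it to $Y=M^\nu$ and $j=8k$, using periodicity in the middle term.

If $K\subseteq M$ is a compact submanifold of codimension zero, then $K^\nu$ is $(n+8k)$-dual to $K/\partial K$ by \cite{atiyah}. This gives an isomorphism $\widetilde{KO}_{8k}(K^\nu)\cong KO^n(K,\partial K)$. It takes the Kronecker pairing to multiplication followed by the Pontryagin--Thom collapse, which is the pairing $\langle-,-\rangle$. These isomorphisms are compatible with enlarging $K$. Homology commutes with direct limits, so an exhaustion of $M$ yields $\widetilde{KO}_{8k}(M^\nu)\cong KO^n_c(M)$, compatibly with the pairings.
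\end{proof}

\begin{thm}
\label{stable}
Let $r\geq1$. Assume that $n\leq4r+3$, or that $M$ is open and $n=4r+4$. Then $M$ carries an adapted projective bundle of rank $r$ if and only if there is a homomorphism $KO^n_c(M)\to\Z$ that sends $b$ to $r$.
\end{thm}

\begin{proof}
An adapted bundle $H$ gives the homomorphism $\langle U(H),-\rangle$. The converse follows from Proposition \ref{duality} and Lemma \ref{compress}(1).
\end{proof}

\subsection{The fractional index in dimension eight}

In the rest of this section $n=8$, and we identify $KO^8_c(M)$ with $KO_c(M):=KO_c^0(M)$. The generator of $KSp^0_c(\R^{8k+8})$ has Chern character $2$, so
\begin{equation}
\label{pairing}
\langle\xi,V\rangle=\frac12\int_M\hat A(M)\,\ch^\nu(\xi)\,\ch(V\otimes\C).
\end{equation}
In view of \eqref{chrankone}, the right hand side can be written down for a bundle of rank one that need not exist.

\begin{deef}
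For $c\in H^4(M;\Z)$ put $p_c:=3p_1-2c$. The \emph{fractional index} associated with $c$ is the homomorphism $\ind_c:KO_c(M)\to\Q$ given by
\[
\ind_c(V):=\int_M\hat A(M)\left(1+\frac{p_c}{8}+\frac{p_c^2}{384}\right)\ch(V\otimes\C).
\]
\end{deef}

Clearly $\ind_c(b)=1$. If $M$ is open, every element of $KO_c(M)$ has virtual rank zero. If $M$ is closed, $KO_c(M)$ is generated by such elements and the trivial line bundle $1$. A class of virtual rank zero is represented by a map $M\to BO$ that is constant outside a compact set, so its characteristic classes are compactly supported.

\begin{prop}
\label{formulas}
If $V$ has virtual rank zero, then
\begin{equation}
\label{indV}
12\ind_c(V)=p_1(V)^2-2p_2(V)+p_1(V)(4p_1-3c).
\end{equation}
If $M$ is closed with signature $\sigma$, then
\begin{equation}
\label{indone}
96\ind_c(1)=(c-p_1)^2-p_2+6\sigma.
\end{equation}
\end{prop}

\begin{proof}
Recall that
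\[
\hat A(M)=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760},\qquad
\ch(V\otimes\C)=p_1(V)+\frac{p_1(V)^2-2p_2(V)}{12}.
\]
Formula \eqref{indV} follows because $p_c/8-p_1/24=(4p_1-3c)/12$. For \eqref{indone}, put $x:=c-p_1$, so that $p_c=p_1-2x$. Then
\[
\ind_c(1)=\frac{7p_1^2-4p_2}{5760}+\frac{4x^2-p_1^2}{384}=\frac{15x^2-2p_1^2-p_2}{1440}.
\]
Now substitute $p_1^2=7p_2-45\sigma$, which is the signature theorem.
\end{proof}

\subsection{Denominators}

The fourth Wu class of an oriented manifold is $v_4=w_4+w_2^2$. On an $8$-manifold it is characterized by
\[
u^2=v_4u\qquad\text{for all } u\in H^4_c(M;\Z/2).
\]
For open $M$, this identity follows from the closed case by doubling compact pieces. It characterizes $v_4$ because $H^4(M;\Z/2)$ is the dual of $H^4_c(M;\Z/2)$.

The next lemma is classical for closed manifolds. The argument for open manifolds is the one used by Teichner and Vogt \cite{tv} in dimension four.

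\begin{lem}
\label{lift}
On every $8$-manifold, $v_4$ has an integral lift. In particular $W_5=0$.
\end{lem}

\begin{proof}
Let $R$ be the radical of the intersection form on the countable group $A:=H_4(M;\Z)\cong H^4_c(M;\Z)$. The quotient $A/R$ is a countable subgroup of $\Hom(A,\Z)$, hence of a countable product of copies of $\Z$. It is therefore free by Specker's theorem \cite{specker}. Evaluation of $v_4$ is the homomorphism $y\mapsto y^2\bmod 2$. It factors through $A/R$, and so lifts to a homomorphism $A\to\Z$.

Let $c\in H^4(M;\Z)$ induce this homomorphism. Then $\rho_2c-v_4$ lies in $\Ext(H_3(M),\Z/2)$, which is the image of $\Ext(H_3(M),\Z)$. Thus $c$ can be corrected to a lift of $v_4$. Finally $w_2^2=\rho_2p_1$, so $W_5=\beta w_4=\beta v_4=0$.
\end{proof}

We write $\PP:H^2(-;\Z/2)\to H^4(-;\Z/4)$ for the Pontryagin square. The following relations hold in the cohomology of $BSO$, see \cite{thomas}:
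\begin{equation}
\label{wuthomas}
\PP(w_2)=\rho_4p_1+i_*w_4,\qquad \rho_2p_1=w_2^2,\qquad \rho_2p_2=w_4^2.
\end{equation}

\begin{lem}
\label{denominators}
Let $c\in H^4(M;\Z)$ and let $V\in KO_c(M)$ have virtual rank zero.
\begin{enumerate}
\item The integer $12\ind_c(V)$ is divisible by $3$.
\item If $\rho_2c=v_4$, the integer $12\ind_c(V)$ is even. If moreover $w_1(V)=0$ in $H^1_c(M;\Z/2)$ and $z:=w_2(V)$, then
\[
12\ind_c(V)\equiv\PP(z)\big(\PP(z)+\rho_4c\big)\pmod 4.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $a:=p_1(V)$.

(1) Let $S$ be the $16$-dimensional real spin representation of $Spin(8)$. The representation $S\otimes_\R\HH$ associates to $TM$ an adapted bundle $H_0$ of rank $16$, with $\ch(H_0)=32(1+p_1/8+\cdots)$. By \eqref{chthom} and \eqref{pairing},
\[
\langle U(H_0),V\rangle=\tfrac43\big(a^2-2p_2(V)+ap_1\big).
\]
This is an integer, so the expression in parentheses is divisible by $3$. By \eqref{indV} it differs from $12\ind_c(V)$ by $3a(p_1-c)$.

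(2) By \eqref{indV},
\[
12\ind_c(V)\equiv a(a+c)-2p_2(V)\pmod4.
\]
This is even since $a^2\equiv ac \pmod 2$. Now assume $w_1(V)=0$ and put $u:=w_4(V)$. By \eqref{wuthomas} we have $\rho_4a=\PP(z)+i_*u$. We use the rules $2i_*u=0$, $\rho_2i_*u=0$ and $(i_*u)\,y=i_*(u\,\rho_2y)$ for classes $y$ with coefficients in $\Z/4$. They give
\[
\rho_4\big(a(a+c)\big)=\PP(z)\big(\PP(z)+\rho_4c\big)+i_*(u\,v_4).
\]
Since $uv_4=u^2=\rho_2p_2(V)$, the last term equals $2p_2(V)$ modulo $4$.
\end{proof}

\begin{lem}
\label{realize}
A class $z\in H^2_c(M;\Z/2)$ is of the form $w_2(V)$, for some $V\in KO_c(M)$ of virtual rank zero with $w_1(V)=0$, if and only if $\beta(z^2)=0$ in $H^5_c(M;\Z)$.
\end{lem}

\begin{proof}
The condition is necessary by \eqref{wuthomas}. For the converse, choose a compact submanifold $K$ of codimension zero such that $z$ comes from $H^2(K,\partial K;\Z/2)$ and $\beta(z^2)$ already vanishes in $H^5(K,\partial K;\Z)$. We have to lift $z$, relative to $\partial K$, through $w_2:BSO\to K(\Z/2,2)$. The fibre $BSpin$ has $\pi_4=\Z$ and no other homotopy below degree $8$. So there is a single obstruction.

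The universal obstruction generates the kernel of $H^5(K(\Z/2,2);\Z)\to H^5(BSO;\Z)$. The first of these groups is cyclic of order four, generated by $\beta_4\PP(\iota)$, where $\beta_4$ is the integral Bockstein of $\Z/4$ and $\iota$ is the fundamental class. By \eqref{wuthomas} this generator maps to $W_5$, which has order two. The kernel is thus generated by $2\beta_4\PP(\iota)=\beta(\iota^2)$.
\end{proof}

\section{The existence of spin$^h$ structures}
\label{secmain}

\subsection{Dimension eight}

For an $8$-manifold $M$, consider the following conditions on a class $c\in H^4(M;\Z)$. The last one is only meaningful for closed $M$.
\begin{enumerate}
\item[(A)] $\rho_2c=v_4$.
\item[(B)] $\PP(z)\big(\PP(z)+\rho_4c\big)=0$ in $H^8_c(M;\Z/4)$ for every $z\in H^2_c(M;\Z/2)$ with $\beta(z^2)=0$ in $H^5_c(M;\Z)$.
\item[(C)] $(c-p_1)^2\equiv p_2-6\sigma\pmod{32}$.
\end{enumerate}

\begin{thm}
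\label{main}
An open $8$-manifold is spin$^h$ if and only if some class $c$ satisfies \textup{(A)} and \textup{(B)}. A closed $8$-manifold is spin$^h$ if and only if some class $c$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{thm}

The proof has two steps. We first show that integrality of the fractional index is the only obstruction, and then translate integrality into congruences.

\begin{prop}
\label{integral}
An $8$-manifold $M$ is spin$^h$ if and only if there is a class $c$ satisfying \textup{(A)} such that $\ind_c$ takes integer values on $KO_c(M)$.
\end{prop}

\begin{proof}
Suppose that $E$ is an oriented $3$-plane bundle with $w_2(E)=w_2(M)$, and let $H$ be the corresponding adapted bundle. The bundle $TM\oplus E$ is spin. Its spin characteristic class $\lambda\in H^4(M;\Z)$ satisfies
\[
2\lambda=p_1(TM\oplus E),\qquad \rho_2\lambda=w_4(TM\oplus E)=w_4+w_2^2=v_4.
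\]
Then $c:=2p_1-\lambda$ satisfies (A), and rationally $p_c=2\lambda-p_1=p_1(E)$. By \eqref{chrankone}, \eqref{chthom} and \eqref{pairing} we have $\ind_c=\langle U(H),-\rangle$, which is integer valued.

Conversely, let $\ind_c$ be integer valued. If $M$ is open, Theorem \ref{stable} applies with $r=1$, because $\ind_c(b)=1$. If $M$ is closed, Proposition \ref{duality} provides a class $\xi$ with $\langle\xi,-\rangle=\ind_c$. The classes $\ch(V\otimes\C)$ span $H^{4*}(M;\Q)$. So \eqref{pairing} and Poincar\'e duality force
\[
\ch^\nu(\xi)=2+\frac{p_c}{4}+\frac{p_c^2}{192}.
\]
By Lemma \ref{compress}(2), $\xi$ comes from an adapted bundle of rank one.
\end{proof}

\begin{lem}
\label{translate}
Let $c$ satisfy \textup{(A)}. Then $\ind_c$ is integer valued on classes of virtual rank zero if and only if $c$ satisfies \textup{(B)}.
\end{lem}

\begin{proof}
For $V$ of virtual rank zero, the class $w_1(V)\in H^1_c(M;\Z/2)$ determines a real line bundle $L$ trivialized outside a compact set. The class $L-1\in KO_c(M)$ has zero Chern character, and $w_1(V-(L-1))=0$. It is therefore enough to consider classes with $w_1(V)=0$. For these the statement follows from Lemmas \ref{denominators} and \ref{realize}.
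\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For open $M$, combine Proposition \ref{integral} with Lemma \ref{translate}. For closed $M$, the same two results and \eqref{indone} show that $M$ is spin$^h$ if and only if some $c$ satisfies (A), (B) and
\begin{equation}
\label{ninetysix}
(c-p_1)^2\equiv p_2-6\sigma\pmod{96}.
\end{equation}
It remains to remove the factor $3$ from the modulus. Suppose that $c$ satisfies (A), (B) and (C). Then so does $c':=c+32(c-2p_1)$. The class $c'-p_1=33c-65p_1$ is congruent to $p_1$ modulo $3$. Hence
\[
(c'-p_1)^2\equiv p_1^2=7p_2-45\sigma\equiv p_2-6\sigma\pmod 3,
\]
and $c'$ satisfies \eqref{ninetysix}.
\end{proof}

\subsection{Two consequences}

\begin{cor}
\label{seven}
Every orientable manifold of dimension at most seven, compact or not, is spin$^h$.
\end{cor}

\begin{proof}
Let $N$ be connected of dimension $n\leq7$ and put $M:=N\times\R^{8-n}$. A translation in the second factor moves any compact subset of $M$ off any other, and it acts trivially on compactly supported cohomology. So all products of compactly supported classes vanish, with coefficients in any ring. In particular $v_4=0$, and $c=0$ satisfies (A) and (B). Thus $M$ is spin$^h$, and so is $N$.
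\end{proof}

\begin{remark}
This corollary also has a short proof starting from \cite{am}. By \cite[Theorem 1.4]{am}, a non-compact orientable manifold of dimension six or seven is spin$^h$ if and only if $W_5=0$. In these dimensions $v_4=0$, so $w_4=w_2^2=\rho_2p_1$ and $W_5$ does vanish.
\end{remark}

\begin{cor}
\label{five}
Every orientable $8$-manifold is spin$^5$.
\end{cor}

\begin{proof}
Choose $c$ satisfying (A), using Lemma \ref{lift}. By Lemma \ref{denominators}, $2\ind_c$ is integer valued on classes of virtual rank zero, and it sends $b$ to $2$. If $M$ is closed, extend this homomorphism to $KO_c(M)$ by sending $1$ to $0$. Theorem \ref{stable} with $r=2$ gives an adapted bundle of rank two.
\end{proof}

An oriented $4$-plane bundle $F$ satisfies $w_2(\Lambda^+F)=w_2(F)$, so a spin$^4$ manifold is spin$^h$. The number five in Corollary \ref{five} is therefore optimal. For closed manifolds this follows from the examples in \cite{am}, and for open manifolds from Theorem \ref{planes} below.

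\section{Examples}
\label{secexamples}

\subsection{Punctured manifolds}

Let $M$ be a closed $8$-manifold and $M^\circ$ the complement of a point. We have $H^4(M^\circ)=H^4(M)$ and $H^j_c(M^\circ)=H^j(M)$ for $j>0$, while $KO_c(M^\circ)=\widetilde{KO}(M)$. By Theorem \ref{main}, $M^\circ$ is spin$^h$ if and only if some $c\in H^4(M;\Z)$ satisfies (A) and (B).

Suppose that $c$ satisfies (A). Applying Lemma \ref{denominators}(2) and \eqref{indV} to $V=TM-8$, we see that the instance $z=w_2$ of (B) is equivalent to
\begin{equation}
\label{tangent}
p_1(p_1+c)\equiv2p_2\pmod4.
\end{equation}

\begin{prop}
\label{punctured}
For a closed $8$-manifold $M$, the following are equivalent:
\begin{enumerate}
\item $M^\circ$ is spin$^h$.
\item If $V$ is a real vector bundle on $M$ and $p_1(V)$ is torsion, then $p_2(V)$ is even.
\item $M\#(S^4\times S^4)$ is spin$^h$.
\item $M\#N$ is spin$^h$ for some closed $8$-manifold $N$.
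\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{stable}, (1) holds if and only if $b$ is primitive in the lattice $\widetilde{KO}(M)/\text{torsion}$. The rational multiples of $b$ in this lattice are the classes $V$ with $p_1(V)$ torsion, and such a class equals $-\frac16p_2(V)\,b$. For these classes $p_2(V)$ is divisible by $3$, by \eqref{indV} and Lemma \ref{denominators}(1). Hence $b$ is primitive exactly when $p_2(V)$ is always even. This shows that (1) and (2) are equivalent.

Clearly (3) implies (4). Also (4) implies (1), since $M^\circ$ is diffeomorphic to an open subset of $M\#N$.

Assume (1), and let $c$ satisfy (A) and (B). As $c$ is characteristic for the intersection form, $c^2\equiv\sigma\pmod8$. Together with \eqref{tangent} and the signature theorem, this gives
\[
(c-p_1)^2\equiv\sigma+3p_1^2-4p_2=17p_2-134\sigma\equiv p_2-6\sigma\pmod8.
\]
Write $p_2-6\sigma=(c-p_1)^2+8m$, and let $e,f$ be the standard hyperbolic basis of $H^4(S^4\times S^4;\Z)$. The class $c+2e+2mf$ on $M\#(S^4\times S^4)$ satisfies (A), (B) and (C), so (3) holds.
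\end{proof}

\subsection{Manifolds with middle Betti number one}

As in \cite{am}, we produce examples by rational surgery. We use the following case of Sullivan's realization theorem \cite[Theorem 13.2]{sullivan}; see also \cite{su}. Let $P_1$ and $P_2$ be rational numbers. Suppose that $P_1^2$ and $P_2$ are the Pontryagin numbers $p_1^2$ and $p_2$ of a closed oriented $8$-manifold of signature one. Then they are also the Pontryagin numbers of a simply connected closed manifold of signature one with the rational cohomology ring of $\HH P^2$.

Let $y$ be a positive integer with $y\equiv\pm2\pmod7$, and put $a:=(y^2-18)/7$. The bordism class $a[\C P^4]+(1-a)[\C P^2\times\C P^2]$ has
\[
\sigma=1,\qquad p_1^2=y^2,\qquad p_2=\frac{y^2+45}{7}.
\]
Realize these numbers by Sullivan's theorem. Then kill the kernel of $w_2:\pi_2\to\Z/2$ by surgeries on embedded $2$-spheres. These surgeries change neither $H_4$ nor the bordism class. The result is a simply connected closed manifold $M_y$ such that $H^2(M_y;\Z/2)$ is spanned by $w_2$. The group $H^4(M_y;\Z)/\text{torsion}$ has a generator $u$ with $u^2=1$ and $p_1=yu$.

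\begin{thm}
\label{planes}
Let $y$ and $M_y$ be as above.
\begin{enumerate}
\item If $y\equiv0\pmod4$, the simply connected open manifold $M_y^\circ$ is not spin$^h$. Neither is any connected sum $M_y\#N$.
\item If $y\equiv2\pmod4$, then $M_y$ is spin$^h$.
\item If $y$ is odd, then $M_y^\circ$ is spin$^h$, and $M_y$ is spin$^h$ if and only if $y\equiv\pm5\pmod{16}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lift}, the classes satisfying (A) are, modulo torsion, exactly the classes $c=(x+y)u$ with $x+y$ odd. Since $w_2$ spans $H^2(M_y;\Z/2)$, condition (B) is equivalent to \eqref{tangent}. So (B) and (C) become
\[
y(x+2y)\equiv2p_2\pmod4\qquad\text{and}\qquad x^2\equiv p_2-6\pmod{32},
\]
where $7p_2=y^2+45$.

If $y\equiv0\pmod4$, then $p_2$ is odd and the first congruence has no solution. The statement on connected sums follows from Proposition \ref{punctured}.

If $y\equiv2\pmod4$, then $y^2\equiv4$ and $p_2\equiv7$ modulo $32$. In this case $x=1$ solves both congruences.

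If $y$ is odd, then $p_2$ and $x$ are even, and the first congruence says that $x\equiv2\pmod4$. For such $x$ we have $x^2\equiv4\pmod{32}$. The second congruence then holds if and only if $p_2\equiv10\pmod{32}$. This is equivalent to $y^2\equiv25\pmod{32}$, that is, to $y\equiv\pm5\pmod{16}$.
\end{proof}

For instance, $M_5$ is spin$^h$. The manifold $M_9$ is not, but it becomes spin$^h$ after a point is removed. The open manifold $M_{12}^\circ$ is not spin$^h$, so the dimension bound in Corollary \ref{seven} is sharp for open manifolds as well as for closed ones.

\begin{thebibliography}{99}

\bibitem{am} M. Albanese and A. Milivojevi\'c, \emph{Spin$^h$ and further generalisations of spin}, J. Geom. Phys. 164 (2021), 104174, with a corrigendum in the same journal. Numbering refers to the corrected version, arXiv:2008.04934.

\bibitem{anderson} D. W. Anderson, \emph{Universal coefficient theorems for $K$-theory}, mimeographed notes, Berkeley, 1969.

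\bibitem{atiyah} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961), 291--310.

\bibitem{abs} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology 3 (1964), suppl. 1, 3--38.

\bibitem{baer} C. B\"ar, \emph{Elliptic symbols}, Math. Nachr. 201 (1999), 7--35.

\bibitem{ccv} M. \v{C}adek, M. Crabb and J. Van\v{z}ura, \emph{Obstruction theory on $8$-manifolds}, Manuscripta Math. 127 (2008), 167--186.

\bibitem{hs} D. Heard and V. Stojanoska, \emph{$K$-theory, reality, and duality}, J. K-Theory 14 (2014), 526--555.

\bibitem{hu} J. Hu, \emph{Invariants of real vector bundles}, arXiv:2310.05061.

\bibitem{lawson} H. B. Lawson, \emph{Spin$^h$ manifolds}, arXiv:2301.09683.

\bibitem{mms} V. Mathai, R. B. Melrose and I. M. Singer, \emph{Fractional analytic index}, J. Differential Geom. 74 (2006), 265--292.

\bibitem{mayer} K. H. Mayer, \emph{Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen}, Topology 4 (1965), 295--313.

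\bibitem{nagase} M. Nagase, \emph{Spin$^q$ structures}, J. Math. Soc. Japan 47 (1995), 93--119.

\bibitem{specker} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950), 131--140.

\bibitem{su} Z. Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. 14 (2014), 421--438.

\bibitem{sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. 47 (1977), 269--331.

\bibitem{tv} P. Teichner and E. Vogt, \emph{All $4$-manifolds have spin$^c$ structures}, unpublished note.

\bibitem{thomas} E. Thomas, \emph{On the cohomology of the real Grassmann complexes and the characteristic classes of $n$-plane bundles}, Trans. Amer. Math. Soc. 96 (1960), 67--89.

\bibitem{yosimura} Z. Yosimura, \emph{Universal coefficient sequences for cohomology theories of CW-spectra}, Osaka J. Math. 12 (1975), 305--323.

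\end{thebibliography}

\end{document}
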